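# Capture time and capture law for impurities in a trapped Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two impurities are released at a distance $A$ on either side of a trapped quasi-one-dimensional Bose-Einstein condensate (BEC). Simulations of the three coupled Gross-Pitaevskii equations show capture at strong coupling and persistent oscillation at weak coupling. We treat these equations analytically for large $A$. For interspecies couplings of any sign and any size $G$, we prove that capture cannot occur before a time of order $A\ln A/G$. We then prove that this order is attained, at arbitrarily weak coupling. In a sharp window of coupling ratios, a generic small perturbation transfers the repulsive impurity into the ground state of the trap, according to a closed formula. The captured fraction approaches $8/9$ for equal and opposite impurity-BEC couplings, and one for a suitable impurity-impurity coupling. Outside the window both impurities keep oscillating for a much longer time.

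## I. Introduction

Ultracold mixtures allow an impurity to be followed through a quantum medium while its coupling to the medium is tuned [1]. A basic question is whether, and when, an impurity that starts outside a trapped BEC comes to rest. Lingua *et al.* [2] found numerically that one impurity oscillates at weak coupling and is captured at intermediate coupling. Akram [3] found the same for a repulsive and an attractive impurity released from opposite sides. Related collisions have been simulated beyond mean field [4,5], and long-lived oscillations of an injected impurity were reported recently [6]. To our knowledge, capture in this setting has not been derived from the equations, and its time scale has not been determined.

The mechanism found below has several precedents. Two-component matter waves exchange momentum by four-wave mixing [7,8], and their counterflow can be unstable [9]. The closest rigorous result is the beating between plane waves on a ring, proved by Grébert, Paturel and Thomann [10]. In a harmonic trap, a contact force averages to a long-range force in phase space [11,12], and Fennell [13] justified this averaging for one component over times of order $1/G$. Capture takes much longer, and it involves wave packets spread over many trap levels.

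Here we prove a lower bound on the capture time in the model of Ref. [3], valid at all interspecies couplings. We show that its order cannot be improved by deriving an explicit capture law. This law shows that capture needs no minimum coupling strength.

Section II defines the model, and Sec. III treats arbitrary couplings. Section IV states the capture law and discusses it without and with impurity-impurity interaction. The derivation is in Sec. V, and Sec. VI concludes.

## II. Theoretical Model

The BEC ($B$), the *Left*-impurity ($L$) and the *Right*-impurity ($R$) obey the dimensionless Gross-Pitaevskii equations [3]

$$
i\partial_t\psi_k=h\psi_k+\sum_l G_{kl}|\psi_l|^2\psi_k,\qquad h=-\tfrac12\partial_x^2+\tfrac12x^2,\qquad \|\psi_k\|=1. \tag{1}
$$

The symmetric coupling matrix has $G_{BB}=G_B\ge0$, $G_{BL}=G_L$, $G_{BR}=G_R$, $G_{LR}=G_{II}$ and $G_{LL}=G_{RR}=0$. We put $G=\max(|G_L|,|G_R|,|G_{II}|)$. The norm $\|\cdot\|$ is that of $L^2$, scalar products are antilinear on the left, and $\|v\|_\Sigma^2=\|v_x\|^2+\|xv\|^2$.

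The release points are $q_B=0$, $q_L=-A$ and $q_R=A$. Let $\phi_k>0$ be the normalized minimizer of

$$
E_k[v]=\langle v,hv\rangle+\tfrac12G_{kk}\int|v|^4dx ,
$$

so that $\phi_L=\phi_R=\phi=\pi^{-1/4}e^{-x^2/2}$. We call an initial state *admissible* if each cloud is close to the ground state of its own trap:

$$
\|\psi_k(\cdot+q_k,0)-\phi_k\|\le A^{-2},\qquad \|\psi_k(\cdot+q_k,0)-\phi_k\|_\Sigma\le A^{-1}. \tag{2}
$$

We monitor the mean positions $\langle x_k\rangle=\int x|\psi_k|^2dx$ and the captured fractions $P_k(t)=|\langle\phi,\psi_k(t)\rangle|^2$. The *capture time* $t_*$ is the first time at which $|\langle x_k\rangle-q_k\cos t|=A/2$ for one of the impurities.

We use the following standard facts [14].

- Equation (1) has global solutions in $\Sigma$ that conserve the norms and the total energy $E$. Energy and virial identities extend to them by approximation with smooth data.
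- The Strichartz estimate $\|e^{-ith}v\|_{L^6([0,2\pi]\times\mathbb R)}\le C\|v\|$ holds.
- The function $\phi_k$ solves $(h+G_{kk}\phi_k^2)\phi_k=\mu_k\phi_k$. By comparison, $\phi_k$ and its first three derivatives are $O(e^{-2|x|})$, uniformly for bounded $G_B$.

Constants in $O(\cdot)$ and $\lesssim$ depend only on the fixed numbers $C_0,\varepsilon,Q$ introduced below.

## III. Dynamics of Impurities at Arbitrary Coupling

### A. Lower bound on the capture time

**Result 1.** *Let $0\le G_B\le C_0$. There are $c>0$ and $A_0$, depending only on $C_0$, with the following property. For $A\ge A_0$, any $G_L,G_R,G_{II}$, any admissible initial state and $(1+t)G\le cA\ln A$,*

$$
|\langle x_k\rangle-q_k\cos t|+\int\Big||\psi_k|^2-\phi_k^2(x-q_k\cos t)\Big|dx\le A^{-1/2}. \tag{3}
$$

*In particular, $1+t_*\ge cA\ln A/G$.*

Capture within a bounded number of cycles therefore requires $G\gtrsim A\ln A$. The proof removes the phase imprinted by each collision and then uses the energy as a Lyapunov function, as in soliton stability theory [15].

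*Proof.* Put $\Lambda=G/A$ and take $c\le1$, so that $\Lambda\le\ln A$. Write $\psi_k=e^{i\theta_k(t)-iq_kx\sin t}u_k(x-q_k\cos t,t)$. For suitable $\theta_k$,

$$
i\partial_tu_k=\Big[h+G_{kk}|u_k|^2+\sum_{l\ne k}G_{kl}|u_l(x+\xi_l)|^2\Big]u_k,\qquad \xi_l=(q_k-q_l)\cos t .
$$

Let $\chi(t)$ be a smooth periodic cutoff, equal to $1$ for $|\cos t|\le\frac12$ and to $0$ for $|\cos t|\ge\frac34$. Then $\chi_l=\chi/\dot\xi_l$ and $\dot\chi_l$ are $O(1/A)$. Define

$$
v_k=e^{i\Theta}u_k,\qquad \Theta=\sum_{l\ne k}G_{kl}\,\chi_l\int_{-\infty}^{x+\xi_l}\phi_l^2,\qquad \alpha=\Theta_x .
$$

We have $v_k=u_k$ at $t=0$, and

$$
i\partial_tv_k=(h+G_{kk}|v_k|^2+W)v_k+i\big(\alpha\partial_x+\tfrac12\alpha_x\big)v_k .
$$

With $\varrho_l=|v_l|^2-\phi_l^2$, the real potential $W$ has gradient

$$
W_x=\alpha\alpha_x+\sum_{l\ne k}G_{kl}\Big[-\dot\chi_l\phi_l^2+(1-\chi)\partial_x\phi_l^2+\partial_x\varrho_l\Big](x+\xi_l). \tag{4}
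$$

Let $\omega^2=\sum_k(E_k[v_k]-E_k[\phi_k])$. By (2), $\omega(0)\lesssim1/A$. For normalized $v$,

$$
E_k[v]-E_k[\phi_k]=\langle v,(h+G_{kk}\phi_k^2-\mu_k)v\rangle+\tfrac12G_{kk}\int(|v|^2-\phi_k^2)^2dx .
$$

The operator on the right has the nondegenerate ground state $\phi_k$, with a gap that is uniform for $G_B\le C_0$. Hence $v_k=\phi_k+w_k$ up to a constant phase, with $\|w_k\|_\Sigma\lesssim\omega$. This implies

$$
\|w_k\|_{L^2(|x|>r)}\lesssim\omega/r,\qquad |w_k(x)|\lesssim\omega(1+|x|)^{-1/2}. \tag{5}
$$

Integration by parts gives, for $v=v_k$,

$$
\frac{dE_k}{dt}=\int\Big[\alpha_x|v_x|^2-\big(\tfrac14\alpha_{xxx}+x\alpha\big)|v|^2+\tfrac12G_{kk}\alpha_x|v|^4\Big]dx-\int W_x\,\mathrm{Im}(\bar vv_x)\,dx. \tag{6}
$$

The first integral is the variation of $E_k$ along a norm-preserving flow, so it vanishes at $w_k=0$. The current $\mathrm{Im}(\bar vv_x)$ vanishes there too.

Assume $\omega\le A^{-1/2}$ and expand (6) in the $w$'s. A product $\phi_k(x)\phi_l(x+\xi_l)$, possibly differentiated, supplies a factor $a_1=e^{-A|\cos t|/2}$. By (5), a product of functions centred on different clouds supplies $a_2=(1+A|\cos t|)^{-1/2}$ if one or both are an undifferentiated $w$. Derivatives of $w$ are estimated in $L^2$. Up to constants, the contributions are bounded as follows.

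- The first integral: $\Lambda a_1\omega+\Lambda\omega^2$.
- The terms $\alpha\alpha_x$ and $\dot\chi_l$ of (4): $(\Lambda+\Lambda^2)(a_1\omega+a_2\omega^2)$.
- The term $1-\chi$, for which $|\xi_l|\ge A/2$ and the first bound in (5) applies: $\Lambda a_1\omega+\Lambda\omega^2$.
- The term $\varrho_l$: $Ga_1\omega^2+Ga_2\omega^3$.

Together they give

$$
\frac{d\omega^2}{dt}\lesssim(\Lambda+\Lambda^2)a_1\omega+\big[\Lambda+Ga_1+(\Lambda^2+G\omega)a_2\big]\omega^2 .
$$

Now $\int_0^ta_1\lesssim(1+t)/A$ and $\int_0^ta_2\lesssim(1+t)/\sqrt A$. The integral of the square bracket is therefore $\lesssim\Lambda(1+t)\le c\ln A$. Gronwall's inequality gives $\omega\lesssim A^{-1+Cc}\ln^2A$. For small $c$ and large $A$ this implies $\omega\le A^{-3/4}$, so the assumption on $\omega$ persists. Since $|v_k|=|u_k|$, Eq. (3) follows. ∎

### B. Width of the clouds

A simple constraint holds at all times and all couplings. Let $V=\sum_k\|x\psi_k\|^2$. Eliminating the interaction energy from the virial identity gives

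$$
\ddot V+3V=2E+\sum_k\|\partial_x\psi_k\|^2\ge2E .
$$

Integration against $\sin\sqrt3(t'-t)$ over half a period of this sine yields

$$
V(t)+V(t+\pi/\sqrt3)\ge4E/3. \tag{7}
$$

For the parameters of Ref. [3], $A=10$ and $E>100$. If both impurities stay within a root-mean-square distance $2$ of the centre, that of the BEC must exceed $7.6$ in every time interval of length $\pi/\sqrt3$. The damping seen in the simulations thus cannot mean that all three clouds settle at the centre.

## IV. Capture of an Impurity at Weak Coupling

Let $I_0$ be the modified Bessel function, and define

$$
\lambda=\frac1{\sqrt{2\pi}},\qquad \kappa(d)=\lambda e^{-d^2/4}I_0(d^2/4)=\frac1{\pi d}+O(d^{-3}).
$$

The dynamics is governed by an exchange rate $J$, a bias $\beta$ and a detuning $\Delta$:

$$
\begin{gathered}
J=\kappa(A)G_L,\qquad \beta=[\kappa(A)-\kappa(2A)](G_{II}-G_R),\\
\Delta=\lambda(2G_L-G_B)+2\kappa(A)(G_B-G_L)+\beta .
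\end{gathered} \tag{8}
$$

**Result 2.** *Fix $C_0,Q>0$ and $0<\varepsilon<1$. Let $0<G_B\le A^{-4}$, $G_R\le0\le G_L$ and $G\le C_0G_B$, and let the initial state be admissible. The following holds uniformly as $A\to\infty$.*

*(a) Suppose $|\Delta|\le2(1-\varepsilon)J$. Write $\Delta=2J\cos\vartheta$ with $0<\vartheta<\pi$, and put*

$$
\gamma=J\sin\vartheta,\qquad \delta=\frac{\big|e^{i\vartheta}\langle\phi,\psi_L(0)\rangle+\langle\psi_B(0),\phi(\cdot+A)\rangle\big|}{2\sin\vartheta},\qquad t_c=\frac1\gamma\ln\frac1\delta .
$$

*If $\delta\ge A^{-5/2}$, then for $0\le t\le t_c+Q/\gamma$,*

$$
P_L(t)=\Big[1+\frac{\beta\Delta}{4\gamma^2}+e^{-2\gamma(t-t_c)}+\Big(\frac{\beta J}{4\gamma^2}\Big)^2e^{2\gamma(t-t_c)}\Big]^{-1}+o(1). \tag{9}
$$

*Up to errors $o(A)$, the mean positions are*

$$
\langle x_L\rangle=-(1-P_L)A\cos t,\qquad\langle x_B\rangle=-P_LA\cos t,\qquad\langle x_R\rangle=A\cos t. \tag{10}
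$$

*(b) Suppose $|\Delta|\ge2(1+\varepsilon)J$. Then $P_L,P_R=O(A^{-4})$ and $\langle x_k\rangle=q_k\cos t+O(A^{-2/3})$ for $0\le t\le A^{4/3}/G_B$.*

In the underlying process an impurity atom and a condensate atom trade orbits. To leading order this costs the energy $\lambda(2G_L-G_B)$, so it is resonant near $G_L=G_B/2$, where it amplifies itself.

The condition on the seed $\delta$ is generic. Its two overlaps range over discs with radius of order $A^{-2}$, and the condition excludes only a fraction $O(1/A)$ of their values. For example, one may take $\psi_L(0)\propto\phi(\cdot+A)+\frac12A^{-2}\phi$ and leave the other clouds unperturbed.

The supremum over time of the expression in (9) is

$$
P_{\max}=\Big[1+\frac{|\beta|}{2J-\Delta\,\mathrm{sgn}\,\beta}\Big]^{-1}. \tag{11}
$$

### A. Without impurity-impurity interaction

Take $G_{II}=0$ and $G_L=-G_R=G$, as in Ref. [3]. To first order in $r=\sqrt{2/\pi}/A$, the window $|\Delta|<2J$ is

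$$
\frac12-\frac{9r}8<\frac{G}{G_B}<\frac12-\frac r8 .
$$

Here $\beta/J\to\frac12$, so $P_{\max}\to4(1-\cos\vartheta)/(5-4\cos\vartheta)$. This equals $4/5$ at the centre of the window and approaches $8/9$ at its lower edge. After the maximum the impurity returns to its orbit.

At the centre of the window, (9) and (10) give

$$
t_*=(\pi+o(1))\frac AG\ln\frac1\delta\le\Big(\frac{5\pi}2+o(1)\Big)\frac{A\ln A}G. \tag{12}
$$

Results 1 and 2 use the same class of initial states. Hence the order $A\ln A/G$ in Result 1 is optimal, including the logarithm.

### B. With impurity-impurity interaction

The *Right*-impurity enters only through $\beta$. At fixed $\vartheta$, a repulsive $G_{II}$ lowers the captured fraction. By (11), capture is asymptotically complete exactly when $\beta/J\to0$. For $G_{II}=G_R$, which includes the single-impurity case $G_R=G_{II}=0$, the law is

$$
P_L(t)=\tfrac12\big[1+\tanh\gamma(t-t_c)\big]+o(1). \tag{13}
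$$

The impurity then rests in the trap ground state for a diverging number of trap periods, while the condensate takes over its orbit.

## V. Derivation of the Capture Law

We use the slow time $s=G_Bt$, with a prime for $d/ds$. We put $g_{kl}=G_{kl}/G_B$ and $g=g_{BL}$, and measure $J,\beta,\Delta,\gamma$ in units of $G_B$. Throughout, $s\le A^{4/3}$. In case (a), Eq. (8) forces $g=\frac12+O(1/A)$. Then $J$ and $\gamma$ are of order $1/A$, and $\Delta,\beta=O(1/A)$.

### A. Averaging over the trap period

With $v^\theta=e^{-i\theta h}v$, define

$$
T(v_1,v_2,v_3)=\frac1{2\pi}\int_0^{2\pi}e^{i\theta h}\big[v_1^\theta\,\overline{v_2^\theta}\,v_3^\theta\big]d\theta,\qquad F_k(u)=\sum_lg_{kl}T(u_l,u_l,u_k).
$$

By the Strichartz estimate, $T$ is bounded on $L^2$. On any trap period, Duhamel's formula gives $\|\psi\|_{L^6}\lesssim1+G_B\|\psi\|_{L^6}^3$. By continuity $\|\psi\|_{L^6}\lesssim1$, and $\psi$ differs from its free evolution by $O(G_B)$ in $L^6$ and in $L^2$. Over one period, $e^{ith}\psi$ therefore changes by $-2\pi iG_BF(e^{ith}\psi)+O(G_B^2)$. Its running mean $u$ over $[t,t+2\pi]$ thus satisfies, in $L^2$,

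$$
iu'=F(u)+O(A^{-4}),\qquad u=e^{ith}\psi(t)+O(A^{-4}). \tag{14}
$$

We have $\langle v_0,T(v_1,v_2,v_3)\rangle=\langle v_0\otimes v_2,K\,v_1\otimes v_3\rangle$, where $K$ is the time average of the two-body contact potential. It acts only on the relative motion and is diagonal in the relative oscillator level $N$. The values of the Hermite functions at the origin give

$$
K=(1+S)\,b(N),\qquad b(m)=\frac{\Gamma(\frac{m+1}2)}{2\sqrt2\,\pi\,\Gamma(\frac m2+1)},
$$

where $S=(-1)^N$ swaps the particles. Note that $2b(0)=\lambda$ and $b^{(j)}(m)=O(m^{-1/2-j})$.

Let $\hat a=(x+\partial_x)/\sqrt2$. For $j=B,L,R$, let $e_j$ be a normalized coherent state, $\hat ae_j=\zeta_je_j$, with $\zeta_j=q_j/\sqrt2+O(1)$. Put $f_j=(\hat a^\dagger-\bar\zeta_j)e_j$. These six states are orthonormal up to terms exponentially small in $A^2$, which we absorb in the errors below. Since $e_j\otimes e_j$ has $N=0$,

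$$
K\,e_j\otimes e_j=\lambda\,e_j\otimes e_j,\qquad K\,f_j\otimes e_j=\tfrac\lambda2(1+S)f_j\otimes e_j. \tag{15}
$$

For $i\ne j$, $N$ has a Poisson distribution in $e_i\otimes e_j$, with mean $\nu=|\zeta_i-\zeta_j|^2/2$ of order $A^2$. Expand $b$ to first order about $\nu$. The fourth central moment is $O(\nu^2)$ and the event $N<\nu/2$ is exponentially rare, so the remainder has norm $O(\nu^{-3/2})$. We obtain $Kf_i\otimes e_j=O(1/A)$ and

$$
K\,e_i\otimes e_j=(1+S)\big[\kappa_{ij}e_i\otimes e_j+\sigma_{ij}f_i\otimes e_j+\sigma_{ji}e_i\otimes f_j\big]+O(A^{-3}), \tag{16}
$$

where $\sigma_{ij}=\frac12b^{(1)}(\nu)(\zeta_i-\zeta_j)=O(A^{-2})$.

For $\kappa_{ij}$ we take the exact diagonal matrix element. It is the average of $\lambda e^{-d^2\cos^2\theta/2}$ with $d=\sqrt2|\zeta_i-\zeta_j|$, which is $\kappa(d)$. The remainder in (16) then has exponentially small overlap with every $e_m\otimes e_n$. Indeed, distinct unordered pairs have widely separated centres of mass, except for $\{B,B\}$ and $\{L,R\}$, and that case is covered by (15).

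### B. Reduction to three coherent clouds

Start from $e_j(0)=\phi(\cdot-q_j)$ and let the centres move, with phases fixed by $e_j'=\zeta_j'f_j$. The amplitude of species $k$ in cloud $j$ is $c_{kj}=\langle e_j,u_k\rangle$, and $c_j\in\mathbb C^3$ denotes the $j$-th column. Let $\Pi$ project on the span of the $e_j$, and write $u=U+w$ with $U=\Pi u$. Define the Hermitian matrices

$$
D(c)=\mathrm{diag}\Big(\sum_lg_{kl}|c_l|^2\Big),\qquad M(c)_{kl}=D(c)_{kl}+g_{kl}c_k\bar c_l .
$$

The motion of the centres is chosen as

$$
i\zeta_j'=\frac{c_j^\dagger r_j}{|c_j|^2},\qquad r_j=\sum_{i\ne j}\sigma_{ji}M(c_i)c_j .
$$

Thus $\zeta_j'=O(A^{-2})$ and $\kappa_{ij}=\kappa(|q_i-q_j|)+O(sA^{-4})$.

Equations (15) and (16) determine $F(U)$. They also show that the self-adjoint operator $K$ preserves the range of $\Pi\otimes\Pi$ up to $O(A^{-2})$. Hence $T(U,w,U)$ and $\Pi T(w,U,U)$ are $O(A^{-2}\|w\|)$ for all choices of species. With $\eta=A^{-4}+\|w\|^2$, Eq. (14) splits into

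$$
ic_j'=\lambda D(c_j)c_j+\sum_{i\ne j}\kappa_{ij}M(c_i)c_j+O(\eta), \tag{17}
$$

$$
iw'=\mathcal Lw+\sum_jr_j^\perp f_j+O(A^{-3}+\|w\|^2). \tag{18}
$$

Here $r_j^\perp$ is the part of $r_j$ orthogonal to $c_j$, and

$$
(\mathcal Lw)_k=\sum_lg_{kl}\big[T(U_l,U_l,w_k)+T(w_l,U_l,U_k)\big].
$$

The operator $\mathcal L$ is self-adjoint, because it averages multiplication by the Hermitian matrix $M(U^\theta(x))$.

The weight exchanged with the *Right*-impurity is

$$
n=\sum_{k=B,L}\big(|c_{Rk}|^2+|c_{kR}|^2\big).
$$

Initially $w$ and all off-diagonal amplitudes are $O(A^{-2})$, by (2) and $\phi_B=\phi+O(G_B)$. Normalization gives $|c_j(0)|^2=1+O(A^{-4})$.

**Lemma.** *Suppose that $n\le A^{-2}$ on an initial interval of $s$. Suppose also that either (i) $|c_{LB}|,|c_{BL}|\le1/A$ there, or (ii) $g=\frac12+O(1/A)$. Then, on this interval,*

$$
\|w\|\lesssim A^{-2}+sA^{-3},\qquad\int_0^s\eta\lesssim A^{-2}, \tag{19}
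$$

*and every row and column of $(|c_{kj}|^2)$ sums to $1+O(A^{-2})$.*

*Proof.* Assume provisionally that $\|w\|\le A^{-3/2}$. The matrices in (17) are Hermitian, so $(|c_j|^2)'=O(\eta)$ and $|c_j|^2=1+O(A^{-5/3})$. Deleting from $r_j^\perp$ the four amplitudes counted in $n$ changes it by $O(A^{-3})$. We do so, after which $r_R^\perp=0$.

In case (i), also $r_B^\perp,r_L^\perp=O(A^{-3})$, and (18) gives $\|w\|'\lesssim A^{-3}$.

In case (ii) we remove the source with a corrector. Work in the $(B,L)$ block, with $j=B,L$. By (17), $ic_j'=\lambda D(c_j)c_j+O(1/A)$. In both clouds, $D_{BB}-D_{LL}=\frac12+O(1/A)$. To leading order the two vectors therefore rotate by the same diagonal unitary, apart from overall phases. The matrix $M$ is covariant under such rotations, and $M(c_R)$ is diagonal. So $r_j^\perp$ rotates like $c_j$:

$$
i(r_j^\perp)'=\lambda D(c_j)r_j^\perp+O(A^{-3}).
$$

On this block, $M(c)=2D(c)+g(cc^\dagger-|c|^2)$. For a vector $d\perp c_j$, Eq. (15) and the bound on $Kf_j\otimes e_i$ give

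$$
\mathcal L(df_j)=\tfrac\lambda2M(c_j)d\,f_j+O(|d|/A)=\big[\lambda D(c_j)-\tfrac\lambda4\big]d\,f_j+O(|d|/A).
$$

Hence $\tilde w=w-\frac4\lambda\sum_jr_j^\perp f_j$ obeys $i\tilde w'=\mathcal L\tilde w+O(A^{-3})$, and $\tilde w-w=O(A^{-2})$.

In both cases $\|w\|\lesssim A^{-2}+sA^{-3}\lesssim A^{-5/3}$. The provisional bound persists, and (19) follows. The column sums follow from $(|c_j|^2)'=O(\eta)$, and the row sums from $\|u_k\|=1+O(A^{-4})$. ∎

### C. The *Right*-impurity stays on its orbit

Introduce

$$
p=|c_{LB}|^2,\qquad X=c_{LB}\bar c_{BB},\qquad Y=c_{LL}\bar c_{BL},\qquad Z=(X,Y),
$$

and, for $j,k\in\{B,L\}$, the products $m_{jk}=\bar c_{Rj}\bar c_{kR}c_{RR}c_{kj}$. Under the hypotheses of the Lemma, (17) gives

$$
n'=4\sum_{j,k}\kappa_{jR}\,g_{kR}\,\mathrm{Im}\,m_{jk}+O(\eta\sqrt n),
$$

$$
m_{jk}'=i\lambda(2g_{kR}-g_{kk})m_{jk}+O\big(n|Z|+n/A+\eta\sqrt n\big).
$$

In the first equation, all other transfer terms cancel in pairs. In the second, we have used the frequency that applies when cloud $j$ consists purely of species $k$. If $k'$ is the other species in $\{B,L\}$, this changes the frequency by $O(|c_{k'j}|^2+A^{-2})$, and $|m_{jk}||c_{k'j}|\lesssim n|Z|$.

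Define

$$
\tilde n=n+\sum_{j,k}\frac{4\kappa_{jR}\,g_{kR}}{\lambda(2g_{kR}-g_{kk})}\,\mathrm{Re}\,m_{jk},
$$

omitting terms with $g_{kR}=0$. Since $g_{BR}\le0$, $g_{BB}=1$ and $g_{LL}=0$, each ratio $g_{kR}/(2g_{kR}-g_{kk})$ is at most $\frac12$ in modulus. Thus $\tilde n=n(1+O(1/A))$. The leading terms of $\tilde n'$ cancel, leaving $|\tilde n'|\lesssim(|Z|/A+A^{-2})n+\eta\sqrt n$. By (19) and Gronwall's inequality,

$$
n(s)\lesssim A^{-4}\exp\Big(\frac CA\int_0^s|Z|\Big). \tag{20}
$$

### D. Exchange between the *Left*-impurity and the BEC

By the Lemma, $|c_{BL}|^2=p$ and $|c_{BB}|^2=|c_{LL}|^2=1-p$, up to $O(A^{-2})$. Write $\kappa_1=\kappa(A)$ and $\kappa_2=\kappa(2A)$. To the same accuracy, the diagonal coefficients of these four amplitudes in (17) are

$$
\begin{aligned}
\omega_{BB}&=\lambda(1-p+gp)+\kappa_1[2p+g(1-p)]+\kappa_1g_{BR},\\
\omega_{BL}&=\lambda[p+g(1-p)]+\kappa_1[2(1-p)+gp]+\kappa_2g_{BR},\\
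\omega_{LB}&=\lambda g(1-p)+\kappa_1gp+\kappa_1g_{LR},\\
\omega_{LL}&=\lambda gp+\kappa_1g(1-p)+\kappa_2g_{LR}.
\end{aligned}
$$

They combine into $\Omega=\omega_{LB}+\omega_{BL}-\omega_{BB}-\omega_{LL}=\Delta-2(\Delta-\beta)p$. After a common phase is removed from $X$ and $Y$, Eq. (17) becomes

$$
iZ'=\begin{pmatrix}\Omega/2&J(1-2p)\\-J(1-2p)&-\Omega/2\end{pmatrix}Z+O\big(A^{-2}|Z|+n+\eta\big), \tag{21}
$$

$$
p'=2J\,\mathrm{Im}(\bar XY)+O(A^{-2}). \tag{22}
$$

At $p=0$, the square of the matrix in (21) is $\Delta^2/4-J^2$ times the identity.

To return to the observables, note that $\|e_j(s)-e_j(0)\|\lesssim A^{-2/3}$ and $\|w\|\lesssim A^{-5/3}$. Energy conservation gives $\|x\psi_k\|\lesssim A$. Since $w\perp e_B$, we find for the impurities

$$
\sqrt{P_k}=|c_{kB}|(1+o(1))+O(A^{-7/3}), \tag{23}
$$

and for all three species

$$
\langle x_k\rangle=\sum_j|c_{kj}|^2q_j\cos t+O(A^{-2/3}). \tag{24}
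$$

*Proof of Result 2(b).* Suppose that the off-diagonal amplitudes are at most $A^{-3/2}$ up to time $s$. Then the Lemma applies, and (20) gives $n\lesssim A^{-4}$. Because $|\Delta|\ge2(1+\varepsilon)J$, the linear part of (21) has a uniformly bounded propagator. Duhamel's formula and (19) give

$$
\sup|Z|\lesssim A^{-2}+A^{-2/3}\sup|Z| .
$$

All off-diagonal amplitudes are therefore $O(A^{-2})$, and the supposition persists up to $s=A^{4/3}$. Equations (23) and (24) give the claim. ∎

*Proof of Result 2(a).* Now $s\lesssim A\ln A$, so $\eta\lesssim A^{-4}\ln^2A$ wherever the Lemma applies. The linear part of (21) has the modes $e^{\pm\gamma s}(1,-e^{\mp i\vartheta})$. The growing mode has initial amplitude

$$
\frac{|e^{i\vartheta}X(0)+Y(0)|}{2\sin\vartheta}=\delta+O(A^{-4}).
$$

Put $\tau=\gamma(s-G_Bt_c)$, so that $\delta e^{\gamma s}=e^\tau$.

First consider $e^\tau\le\ell_0$, with $\ell_0$ a small constant. Suppose that $n\le A^{-2}$ and $|Z|\le C_1(A^{-2}+e^\tau)$, where $C_1\ell_0\le\frac1{10}$. Then $p\lesssim|Z|^2$ by continuity, and $n\lesssim A^{-4}$ by (20). The nonlinear term of (21) is $O(|Z|^3/A)$. Duhamel's formula and $\delta\ge A^{-5/2}$ yield

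$$
|Z-e^\tau z_+|\lesssim A^{-2}+e^\tau\big(C_1^3e^{2\tau}+C_1A^{-1/2}\ln^2A\big), \tag{25}
$$

where $z_+$ equals $(1,-e^{-i\vartheta})$ up to a phase. If $C_1$ is chosen large and then $\ell_0$ small, both suppositions persist. The remaining interval, $\ln\ell_0\le\tau\le Q$, has length $O(A)$ in $s$. There $|Z|\lesssim1$, so (20) keeps $n\lesssim A^{-4}$. Equations (21) and (22) thus hold for all $\tau\le Q$.

As functions of $\tau$, the variables $(Z,p)$ and their derivatives are bounded, and the errors in their equations are $O(1/A)$. Any sequence with $A\to\infty$ therefore has a subsequence along which $\Delta/J$ and $\beta/J$ converge and $(Z,p)$ converges locally uniformly. The limit solves (21) and (22) without error terms. It satisfies $|X|^2=|Y|^2=p(1-p)$ and, by (25), $p\sim e^{2\tau}$ as $\tau\to-\infty$.

For this limit, direct differentiation shows that

$$
2J\,\mathrm{Re}(\bar XY)+\Delta p-(\Delta-\beta)p^2
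$$

is constant, and $\tau\to-\infty$ shows that it is zero. With (22), the variable $y=1/p-1$ obeys

$$
y'^2=4J^2y^2-(\Delta y+\beta)^2. \tag{26}
$$

Since $y$ is analytic and not constant, $y''=4\gamma^2y-\beta\Delta$. Hence

$$
y=\frac{\beta\Delta}{4\gamma^2}+C_-e^{-2\tau}+C_+e^{2\tau}.
$$

The behaviour at $-\infty$ fixes $C_-=1$, and (26) then fixes $C_+=(\beta J/4\gamma^2)^2$.

Every subsequential limit is therefore given by (9). For large negative $\tau$, both $p$ and the expression in (9) are uniformly small by (25), so the convergence is uniform on the whole time interval. Equations (23) and (24) now give (9) and (10). ∎

## VI. Conclusion

For impurities released at a large distance $A$ from a trapped BEC, the shortest possible capture time is of order $A\ln A/G$. The lower bound holds for all interspecies couplings. It is attained at arbitrarily weak coupling by a resonant exchange of orbits, for which we have determined the window, the delay and the captured fraction. In this regime the ratio of the couplings decides whether capture occurs, and their size sets only the time scale.

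Results 1 and 2 are asymptotic in $A$, and we have not computed their constants. The capture law is proved for $G_B\le A^{-4}$ and a seed $\delta\ge A^{-5/2}$. It does not cover the strong-coupling runs of Ref. [3], where we have established necessary conditions only. Whether the same exchange drives those runs remains open. All statements concern the mean-field equations. Since the amplification relies on Bose stimulation, we expect it to describe impurity clouds containing many atoms.
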